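\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{\textbf{Ranking Experiments by a Likelihood Race}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{LiLiu2026} show that, barring ties, one experiment is more valuable than another under extensive sequential sampling exactly when all of its directed Kullback--Leibler (KL) divergences are larger. The hard step is their exact reproduction theorem, which converts any stopping policy for one source into a policy for another, at the optimal rate and with a uniform square-root remainder. We give a short, self-contained proof of both theorems at full strength. With $K$ states, a race among $K$ candidate signals yields a distribution that is at most $K$ times the target, and a geometric mixture of such races yields the target itself. One pathwise inequality then bounds the number of observations by the evidence that the released signal carries.
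\end{abstract}

\section{Introduction}\label{sec:introduction}

The order of \citet{Blackwell1953} leaves many pairs of experiments unranked, and one way to rank more of them is to let the decision maker sample repeatedly. \citet{LiLiu2026}, henceforth LL, treat the case in which she also decides when to stop. They compare experiments $F$ and $G$ in two ways: under a large budget on the expected sample size, and under a small price per observation. Their ranking theorem says that, in the absence of ties, each comparison favors $F$ precisely when $F$ has the larger Kullback--Leibler (KL) divergence $I_{ij}$ for all ordered pairs of states.

Most of the difficulty lies in finding one budget threshold that serves all decision problems. LL obtain it from an exact reproduction theorem. Whatever signal is produced by sampling $G$ until a stopping time $T$, a signal with the same distribution in each state can be produced by sampling $F$ until a stopping time $N$ with
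\[
 \E_i^FN\le\Bigl(\max_{j\ne i}\frac{I_{ij}(G)}{I_{ij}(F)}\Bigr)\E_i^GT+A_{F,G}\sqrt{\E_i^GT}.
\]
Their construction guesses a state and a signal, tests the guess between an acceptance boundary and an abandonment boundary, and restarts after abandonment. To make the output exact, they calibrate the guesses by solving a linear system for every signal value, and show that the solution is positive and bounded. To control the cost, they treat separately wrong guesses, correct guesses that are abandoned, and correct guesses that are accepted, using estimates for passage times, overshoots, and stopped martingales.

This paper proves both theorems, with the same hypotheses and conclusions, without abandonment, restarts, a linear system, or those estimates. Two observations take their place.

The first is that a crude one-sided approximation is enough. Let there be $K$ states, and let $H=(H_i)$ be the target. Draw one candidate signal from each $H_k$. Sample $F$ until, for some $k$, the data favor state $k$ at least as strongly as candidate $k$ does, and release that candidate. A change of measure shows that, in state $i$, the output of this \emph{race} has a distribution no larger than $KH_i$. We can therefore subtract a fixed fraction of the output distribution from the target and treat the remainder as a new target. Iterating writes $H$ exactly as a geometric mixture of races.

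The second is that the cost can be charged to the signal that is released. Whichever candidate wins, at one of the last two dates the data favor the true state over some alternative no more strongly than the released signal does. Since evidence for the true state grows linearly, this bounds the sample size, path by path, in terms of the released signal. That signal has distribution $H_i$, so a single expectation gives the sharp rate. The only estimate on random walks that this requires is a classical bound on the expected maximum, whose short proof we include.

\subsection{Related literature}\label{sec:literature}

For samples of a size chosen in advance, the benchmark rankings are those of \citet{MoscariniSmith2002} and \citet{MPST2021}. The sequential orders and both theorems below are due to LL, whose proof is the only earlier one that we know. We invoke none of their results, but we keep several of their ideas: proposing a signal together with a state, verifying it against the signal's own likelihood ratios, bounding wrong verifications by a change of measure, measuring a signal by the requirement $b_i$ in \eqref{eq:b}, and reproducing the whole record of a policy. The passage from reproduction to ranking follows their route in a shortened form, and its necessity part goes back to \citet{Wald1947} and \citet{Chernoff1959}.

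The geometric mixture comes from exact simulation. \citet{KeaneOBrien1994} build a Bernoulli factory by repeatedly subtracting a fraction of an implementable approximation and rescaling what is left; \citet{PaesLemeSchneider2022} use the same recursion for several coins. What we add is an approximation that is dominated by a fixed multiple of an arbitrary target, together with a cost bound that passes through the recursion without loss in the leading term.

Our other tools come from sequential analysis and queueing. Given its candidates, the race is a multihypothesis probability ratio test of the kind studied by \citet{Armitage1950} and \citet{Lorden1977}. Bounding a sample size by a functional of the entire likelihood path is familiar from last-passage arguments \citep{Lai1981}. The bound on the expected maximum is essentially that of \citet{Kingman1962}; LL use it too, with the same proof, for a refinement in their Online Appendix. More recently, \citet{PengCheng2026} study the lower-order terms in the sample size of tests that choose among several experiments.

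Section~\ref{sec:example} works through an example, and Section~\ref{sec:model} sets out the model. Sections~\ref{sec:ranking} and~\ref{sec:reproduction} state the two theorems and explain the argument, and Section~\ref{sec:conclusion} closes. The Appendix contains the formal proofs.

\section{A Motivating Example}\label{sec:example}

There are two states, $0$ and $1$, and each observation names the true state with probability $3/4$. We wish to issue a report that names the true state with probability exactly $0.8$ in both states. Such a report carries odds of $4$ to $1$. The data never do: a lead of one observation gives odds of $3$, and a lead of two gives odds of $9$.

Before sampling, draw two independent candidate reports $Z_0$ and $Z_1$, where $Z_k=k$ with probability $0.8$. Candidate $k$ wins once the odds for state $k$ in the data are at least the odds for state $k$ in the report $Z_k$, and a fair coin settles ties. With probability $0.64$, both candidates name their own states. Each then needs odds of $4$, so the race waits for a lead of two and is right with probability $0.9$. Otherwise some candidate needs odds of only $1/4$, the race ends before any observation, and by symmetry the report is a fair coin. The accuracy of the race is thus $0.64\times0.9+0.36\times0.5=0.756$.

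This misses the target, but no outcome is more than twice as likely as it should be. We therefore use this race with probability $1/4$ only. On the remaining event we owe a report whose accuracy $x$ solves $0.8=\frac14\times0.756+\frac34x$, so $x\approx0.815$. This is a problem of the same kind. We assign a quarter of the remaining probability to its race, and continue. The unassigned probability tends to zero, so the overall accuracy is exactly $0.8$.

\section{Model}\label{sec:model}

We use the model and notation of LL.

\subsection{Environment}

Let $\Theta$ be a finite set of $K\ge2$ states. An \emph{experiment} is a family $E=(E_i)_{i\in\Theta}$ of probability distributions on a standard Borel space. A \emph{source} is an experiment with the following properties.

\begin{assumption}\label{ass:regular}
Whenever $i\ne j$, we have $E_i\ne E_j$, the two distributions have the same null sets, and $\log(dE_i/dE_j)$ is square integrable under $E_i$.
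\end{assumption}

For a source, the KL divergence $I_{ij}(E):=\int\log(dE_i/dE_j)\,dE_i$ lies in $(0,\infty)$ when $i\ne j$.

Under $\Prob_i^E$, the observations $X_1,X_2,\ldots$ are independent draws from $E_i$. The decision maker also has a randomization device, independent of the observations, whose distribution does not depend on the state. A \emph{policy} $(T,Z)$ consists of a possibly randomized stopping time $T\ge0$, with $\E_i^ET<\infty$ for all $i$, and a signal $Z$ determined by $X_1,\ldots,X_T$ and the randomization. The policy \emph{generates} the experiment formed by the distributions of $Z$ in the $K$ states.

\subsection{Large-budget and small-cost dominance}

In a decision problem $\mathcal D=(\mu,\mathcal A,u)$, $\mu$ is a prior, $\mathcal A$ is a finite set of actions, and $u(a,i)$ is the payoff from action $a$ in state $i$. The values under a budget $n\ge0$ and under a price $c>0$ per observation are
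\begin{align*}
 V_n(E;\mathcal D)&:=\sup\Bigl\{\sum_i\mu_i\E_i^Eu(a,i):\ \sum_i\mu_i\E_i^ET\le n\Bigr\},\\
 W_c(E;\mathcal D)&:=\sup\ \sum_i\mu_i\E_i^E\bigl[u(a,i)-cT\bigr],
\end{align*}
where both suprema range over policies $(T,a)$ whose signal is an action.

\begin{definition}[Large-budget dominance]
$F$ \emph{large-budget dominates} $G$ if, for some finite $\bar n\ge0$, the inequality $V_n(F;\mathcal D)\ge V_n(G;\mathcal D)$ holds for all $n\ge\bar n$ and all $\mathcal D$.
\end{definition}

\begin{definition}[Small-cost dominance]
$F$ \emph{small-cost dominates} $G$ if each $\mathcal D$ has a threshold $\bar c_{\mathcal D}>0$ such that $W_c(F;\mathcal D)\ge W_c(G;\mathcal D)$ whenever $0<c<\bar c_{\mathcal D}$.
\end{definition}

\section{Ranking Experiments}\label{sec:ranking}

Two sources are \emph{non-tied} if $I_{ij}(F)\ne I_{ij}(G)$ whenever $i\ne j$. The following is Theorem~1 of LL.

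\begin{theorem}[Ranking of experiments]\label{thm:ranking}
For non-tied sources $F$ and $G$, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $F$ large-budget dominates $G$;
 \item $F$ small-cost dominates $G$;
 \item $I_{ij}(F)>I_{ij}(G)$ whenever $i\ne j$.
\end{enumerate}
\end{theorem}

Two of the implications are routine and are proved in Appendix~\ref{app:ranking}. Condition (i) implies (ii) because a decision maker who values information exceeds any fixed budget once observations are cheap enough. Condition (ii) implies $I_{ij}(F)\ge I_{ij}(G)$ because a test of $i$ against $j$ with errors of order $c$ takes about $\log(1/c)/I_{ij}$ observations in state $i$. The absence of ties is used only to make this inequality strict. The implication from (iii) to (i) is the subject of the next section.

\section{Exact Reproduction}\label{sec:reproduction}

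\subsection{The reproduction theorem}\label{subsec:theorem2}

Write $\rho_i:=\max_{j\ne i}I_{ij}(G)/I_{ij}(F)$. The following is Theorem~2 of LL.

\begin{theorem}[Exact reproduction]\label{thm:reproduction}
Let $F$ be a source, and let $G$ satisfy Assumption~\ref{ass:regular} without the requirement $G_i\ne G_j$. For some finite constant $A_{F,G}$, the experiment generated by any policy $(T,Z)$ for $G$ is also generated by a policy $(N,Y)$ for $F$ such that, for all $i\in\Theta$,
\begin{equation}\label{eq:main}
 \E_i^FN\le\rho_i\,\E_i^GT+A_{F,G}\sqrt{\E_i^GT}.
\end{equation}
\end{theorem}

As LL observe, $\rho_i$ cannot be lowered. If $(N,Y)$ generates $m$ independent observations of $G$, then the data-processing inequality and Wald's equation give $mI_{ij}(G)\le I_{ij}(F)\E_i^FN$ for each $j\ne i$.

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)} in Theorem~\ref{thm:ranking}]
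Under (iii), $\rho:=\max_i\rho_i<1$. Take any decision problem and any policy for $G$ that respects the budget $n$. The policy for $F$ supplied by Theorem~\ref{thm:reproduction} earns the same expected payoff. By concavity of the square root, it satisfies $\sum_i\mu_i\E_i^FN\le\rho n+A_{F,G}\sqrt n$. This is at most $n$ once $n\ge\bar n:=A_{F,G}^2/(1-\rho)^2$.
\end{proof}

\subsection{How the race works}\label{subsec:race}

A \emph{target} is an experiment $H$ whose distributions have the same null sets. We represent it by densities $h_i$ with respect to a common probability measure, chosen positive and finite everywhere, and set
\begin{equation}\label{eq:b}
 \ell_{ij}(z):=\log\frac{h_i(z)}{h_j(z)},\qquad
 b_i(z):=\max_{j\ne i}\frac{\ell_{ij}(z)^+}{I_{ij}(F)},\qquad
 B_i:=\int b_i\,dH_i.
\end{equation}
Thus $\ell_{ij}(z)$ is the evidence for $i$ against $j$ in the signal $z$, and $b_i(z)$ is the time that $F$ would need to match all of this evidence if it arrived at its mean rate. The four steps below correspond to the four parts of Appendix~\ref{app:reproduction}.

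\paragraph{Step 1: Run a race.}
Draw a candidate $Z_k$ from each $H_k$, and release the first one for which the evidence in the data for $k$ against each $j$ is at least $\ell_{kj}(Z_k)$. In state $i$, each candidate contributes at most $H_i$ to the distribution $Q_i$ of the output. Hence $Q_i\le KH_i$.

\paragraph{Step 2: Subtract and repeat.}
With $\varepsilon=1/(2K)$, write $H=\varepsilon Q+(1-\varepsilon)H^1$. The subtraction removes at most half of each density, so $H^1$ is a target whose evidence exceeds that of $H$ by at most $\log2$. Repeating the step defines $H^2,H^3,\ldots$. The race for $H^R$, where $R$ is a geometric random variable, generates $H$ exactly.

\paragraph{Step 3: Charge the cost to the output.}
In state $i$, either candidate $i$ wins, and it had not yet qualified one date earlier, or another candidate wins, and it has just met its threshold against $i$. In both cases, the evidence for $i$ against some $j$ is at most $\ell_{ij}(Y)+R\log2$ at date $N-1$ or $N$. Up to fluctuations, $N$ is then at most $b_i(Y)$, whose mean is $B_i$.

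\paragraph{Step 4: Reproduce a policy.}
When the target is the record of a policy for $G$, the evidence $\ell_{ij}$ is a stopped random walk with drift $I_{ij}(G)$. Up to fluctuations, $b_i$ is then at most $\rho_iT$. The same elementary lemma controls the fluctuations in Steps 3 and 4.

\section{Concluding Remarks}\label{sec:conclusion}

The proof separates exactness from cost. Exactness uses only a change of measure and the fact that evidence for the true state tends to infinity. The KL rates and second moments enter afterward, through the maximum of a random walk. The resulting policy randomizes at the outset, runs a single sequential test, and discards no observations. Like the policy of LL, it is specified through boundary-crossing probabilities that need not have a closed form, so we make no computational claim.

We have confined attention to the ranking and reproduction theorems. LL also characterize the cost of producing information at scale, and they show that the square-root remainder cannot be improved in general. We do not reprove those results.

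\clearpage
\part*{Appendix}
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Preliminaries}\label{app:preliminaries}

For a sampled experiment $E$, fix densities $e_i$ that are positive and finite everywhere, and let
\[
 S_{ij}^E(n):=\sum_{t=1}^n\log\frac{e_i(X_t)}{e_j(X_t)},
\]
so that $S^E_{ji}=-S^E_{ij}$ and $S^E_{ii}=0$. These sums are defined for all $n\ge0$, including dates after sampling has stopped. Suppose that a stopping time $T$ is almost surely finite in every state, and that $U\ge0$ is determined by $X_1,\ldots,X_T$ and the randomization. Then
\begin{equation}\label{eq:change}
 \E_j^EU=\E_i^E\bigl[U\,e^{-S^E_{ij}(T)}\bigr].
\end{equation}
Indeed, for $U\one_{\{T=n\}}$ this is the density formula for $n$ observations, and we sum over $n$.

The next two lemmas are classical. The second is needed only in Appendix~\ref{app:ranking}.

\begin{lemma}[Kingman's bound]\label{lem:kingman}
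Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed, with $\E\xi\le-\delta<0$ and $\E\xi^2<\infty$. Then $\E\sup_{n\ge0}(\xi_1+\dots+\xi_n)\le\E\xi^2/(2\delta)$.
\end{lemma}

\begin{proof}
Let $M_n:=\max_{0\le m\le n}(\xi_1+\dots+\xi_m)$. Then $0\le M_n\le M_{n+1}$, and splitting off the first step shows that $M_{n+1}$ is distributed as $(\xi+M_n)^+$. Hence
\[
 \E M_n^2\le\E M_{n+1}^2\le\E(\xi+M_n)^2\le\E\xi^2-2\delta\,\E M_n+\E M_n^2.
\]
Cancel the finite term $\E M_n^2$ and apply monotone convergence.
\end{proof}

\begin{lemma}[Wald's lower bound]\label{lem:wald}
Let $(T,Z)$ be a policy for a source $E$, let $i$ and $j$ be states, possibly equal, and let $\Gamma$ be an event determined by $Z$. If $x:=\Prob_i^E(\Gamma)>0$, then $y:=\Prob_j^E(\Gamma)>0$ and
\[
 x\log(1/y)\le I_{ij}(E)\,\E_i^ET+\log2.
\]
\end{lemma}

\begin{proof}
Positivity of $y$ follows from \eqref{eq:change}. Let $U:=1+\one_\Gamma/y$. Wald's equation $\E_i^ES_{ij}^E(T)=I_{ij}(E)\E_i^ET$, Jensen's inequality, and \eqref{eq:change} give
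\[
 x\log(1/y)-I_{ij}(E)\,\E_i^ET\le\E_i^E\log\bigl(Ue^{-S_{ij}^E(T)}\bigr)\le\log\E_j^EU=\log2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:reproduction}}\label{app:reproduction}

We omit the superscript $F$. In the first three subsections, $H$ is an arbitrary target, and $\ell_{ij}$, $b_i$, and $B_i$ are as in \eqref{eq:b}.

\subsection{One race}

The \emph{race for $H$} uses the randomization device to draw independent candidates $Z_k\sim H_k$, one for each $k\in\Theta$. Candidate $k$ \emph{qualifies} at date $n\ge0$ if
\begin{equation}\label{eq:qualify}
 S_{kj}(n)\ge\ell_{kj}(Z_k)\qquad\text{for all }j\in\Theta.
\end{equation}
(For $j=k$, both sides are zero.) Let $N$ be the first date at which some candidate qualifies. Choose the winner $\kappa$ uniformly among those that qualify at $N$, and release $Y:=Z_\kappa$. In state $i$, the strong law of large numbers gives $S_{ij}(n)\to\infty$ for all $j\ne i$. Thus candidate $i$ qualifies eventually, and $N$ is almost surely finite.

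\begin{lemma}[Properties of the race]\label{lem:race}
For each state $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $\Prob_i(Y\in\Gamma)\le KH_i(\Gamma)$ for all measurable sets $\Gamma$;
 \item on every path with $1\le N<\infty$, there are $j\ne i$ and $n\in\{N-1,N\}$ with $S_{ij}(n)\le\ell_{ij}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\{\kappa=k\}$, \eqref{eq:qualify} gives $e^{-S_{ki}(N)}\le h_i(Z_k)/h_k(Z_k)$. By \eqref{eq:change},
\[
 \Prob_i(\kappa=k,\,Y\in\Gamma)
 =\E_k\bigl[e^{-S_{ki}(N)}\one_{\{\kappa=k,\,Z_k\in\Gamma\}}\bigr]
 \le\int_\Gamma\frac{h_i}{h_k}\,dH_k=H_i(\Gamma).
\]
Sum over $k$.

(b) If $\kappa=i$, then $Y=Z_i$ and candidate $i$ did not qualify at $N-1$, so $S_{ij}(N-1)<\ell_{ij}(Y)$ for some $j\ne i$. If $\kappa=j\ne i$, then $S_{ji}(N)\ge\ell_{ji}(Y)$, that is, $S_{ij}(N)\le\ell_{ij}(Y)$.
\end{proof}

\subsection{A mixture of races generates the target}

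Set $\varepsilon:=1/(2K)$ and $h_i^0:=h_i$. Given a target $H^r$ with positive densities $h_i^r$, let $Q_i^r$ be the distribution in state $i$ of the output of the race for $H^r$. By Lemma~\ref{lem:race}(a), $Q_i^r$ has a density $q_i^r$ with $0\le q_i^r\le Kh_i^r$ everywhere. Define
\begin{equation}\label{eq:recursion}
 h_i^{r+1}:=\frac{h_i^r-\varepsilon q_i^r}{1-\varepsilon}.
\end{equation}
This function integrates to one, and its numerator lies between $h_i^r/2$ and $h_i^r$. Hence \eqref{eq:recursion} defines a target $H^{r+1}$, and $h_i^{r+1}/h_j^{r+1}\le2h_i^r/h_j^r$. By induction,
\begin{equation}\label{eq:drift}
 \log(h_i^r/h_j^r)\le\ell_{ij}+r\log2.
\end{equation}
Unrolling \eqref{eq:recursion} gives $H_i=\sum_{r<m}\varepsilon(1-\varepsilon)^rQ_i^r+(1-\varepsilon)^mH_i^m$. The last term has total mass $(1-\varepsilon)^m\to0$, so
\begin{equation}\label{eq:mixture}
 H_i=\sum_{r\ge0}\varepsilon(1-\varepsilon)^rQ_i^r.
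\end{equation}

Now draw $R$ before sampling, with $\Prob(R=r)=\varepsilon(1-\varepsilon)^r$ for $r\ge0$, and run the race for $H^R$. From here on, $N$ and $Y$ denote its duration and output. By \eqref{eq:mixture}, $Y$ has distribution $H_i$ in each state $i$. Also $\E R=2K-1$.

\subsection{The expected sample size}

\begin{lemma}[Cost of a target]\label{lem:cost}
There is a constant $C_F$, depending only on $F$, with the following property. If $B_i<\infty$ for all $i$, then $(N,Y)$ is a policy that generates $H$, and
\[
 \E_iN\le(1+\delta)B_i+C_F/\delta\qquad\text{for all }i\in\Theta\text{ and all }\delta\in(0,1].
\]
\end{lemma}

\begin{proof}
Fix $i$ and $\delta$. For $j\ne i$, let
\[
 D_j:=\sup_{n\ge0}\Bigl\{n-(1+\delta)\frac{S_{ij}(n)}{I_{ij}(F)}\Bigr\}\ge0.
\]
In state $i$, the expression in braces is a random walk whose steps have mean $-\delta$ and a second moment bounded uniformly over $\delta\in(0,1]$. Lemma~\ref{lem:kingman} gives $\E_iD_j\le C/\delta$, where $C$ depends only on $F$.

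If $N\ge1$, then Lemma~\ref{lem:race}(b) and \eqref{eq:drift} provide $j\ne i$ and $n\ge N-1$ with $S_{ij}(n)\le\ell_{ij}(Y)+R\log2$. Writing $d:=\min_{k\ne i}I_{ik}(F)$, we obtain
\[
 N-1\le n\le(1+\delta)\frac{S_{ij}(n)}{I_{ij}(F)}+D_j
 \le(1+\delta)\,b_i(Y)+\frac{2R}{d}+\sum_{k\ne i}D_k.
\]
The last expression is nonnegative, so it bounds $N-1$ when $N=0$ as well. Take expectations, using $\E_ib_i(Y)=B_i$, $\E R=2K-1$, and $\delta\le1$. This proves the bound, and in particular that $N$ has a finite mean in every state.
\end{proof}

\subsection{From targets to stopping policies}

Let $(T,Z)$ be a policy for $G$, put $t_i:=\E_i^GT$, and assume for now that $T\ge1$. Let $H_i$ be the distribution in state $i$ of the record $\bar Z:=(T,X_1,\ldots,X_T,Z)$, which takes values in a standard Borel space. Since $S_{ij}^G(T)$ is a function of $\bar Z$, \eqref{eq:change} shows that $H$ is a target and that $\ell_{ij}(\bar Z)=S_{ij}^G(T)$ almost surely. Therefore, for $\delta\in(0,1]$,
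\[
 b_i(\bar Z)\le(\rho_i+\delta)\,T+\sum_{j\ne i}\,\sup_{n\ge0}\Bigl\{\frac{S_{ij}^G(n)}{I_{ij}(F)}-(\rho_i+\delta)\,n\Bigr\}.
\]
By the definition of $\rho_i$, the steps of each walk in braces have mean at most $-\delta$ in state $i$; this includes the case $G_i=G_j$. Their second moments are bounded uniformly in $\delta$. Lemma~\ref{lem:kingman} thus gives $B_i\le(\rho_i+\delta)t_i+C'/\delta$, where $C'$ depends only on $F$ and $G$. By Lemma~\ref{lem:cost}, a single policy for $F$ generates $H$ and satisfies
\[
 \E_i^FN\le\rho_it_i+(\rho_i+2)\,\delta t_i+(2C'+C_F)/\delta
\]
for all $i$ and all $\delta\in(0,1]$. The policy does not depend on $\delta$, so in state $i$ we may take $\delta=1/\sqrt{t_i}\le1$. This gives \eqref{eq:main} with $A_{F,G}:=\max_i\rho_i+2+2C'+C_F$. Reporting only the last coordinate of the simulated record yields a signal distributed as $Z$.

For a general policy, the event $\{T\ge1\}$ depends only on the randomization, so its probability $\alpha$ is the same in all states. With probability $1-\alpha$, report without sampling a draw from the distribution of $Z$ given $T=0$, which is also the same in all states. With probability $\alpha$, reproduce the policy conditioned on $\{T\ge1\}$, whose mean duration is $t_i/\alpha$. The expected sample size is zero if $\alpha=0$. Otherwise it is at most $\alpha\bigl(\rho_it_i/\alpha+A_{F,G}\sqrt{t_i/\alpha}\bigr)\le\rho_it_i+A_{F,G}\sqrt{t_i}$.\hfill$\square$

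\section{Proof of Theorem~\ref{thm:ranking}}\label{app:ranking}

The implication from (iii) to (i) was derived from Theorem~\ref{thm:reproduction} in Section~\ref{subsec:theorem2}. Two implications remain.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $\bar n$ be the budget threshold, and fix $\mathcal D$. Subtracting a function of the state from $u$ shifts all values equally, so we may assume that $\max_au(a,i)=0$ for all $i$. If one action pays zero throughout the support of $\mu$, then $W_c=0$ for both sources and we are done. Otherwise, each action $a'$ has a state $j(a')$ with $\mu_{j(a')}u(a',j(a'))<0$.

Fix $i$ with $\mu_i>0$. A policy for $G$ within the budget $\bar n$ has $\E_i^GT\le\bar n/\mu_i$, and in state $i$ it takes some action $a'$ with probability at least $1/|\mathcal A|$. By Lemma~\ref{lem:wald}, it takes $a'$ in state $j=j(a')$ with probability at least
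\[
 \exp\bigl\{-|\mathcal A|\bigl(I_{ij}(G)\,\bar n/\mu_i+\log2\bigr)\bigr\}.
\]
Since $u\le0$ and there are finitely many actions, $V_{\bar n}(G;\mathcal D)<0$.

On the other hand, $W_c(G;\mathcal D)\to0$ as $c\downarrow0$: by the law of large numbers, the most likely state after a large fixed sample is the true one with probability close to one. Hence $W_c(G;\mathcal D)>V_{\bar n}(G;\mathcal D)$ for all small $c$. For such $c$, the supremum defining $W_c(G;\mathcal D)$ can be restricted to policies with $n:=\sum_k\mu_k\E_k^GT>\bar n$. The net payoff of any such policy is at most
\[
 V_n(G;\mathcal D)-cn\le V_n(F;\mathcal D)-cn\le W_c(F;\mathcal D).\qedhere
\]
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
Fix $i\ne j$ and $p\in(0,1)$. Let $\mathcal D$ have prior $\mu_i=p$, $\mu_j=1-p$, actions $\{i,j\}$, and payoff $u(a,k)=-\one_{\{a\ne k\}}$. Put
\[
 \varphi:=\log(1/c),\qquad\gamma:=\frac p{I_{ij}(G)}+\frac{1-p}{I_{ji}(G)},
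\]
and let $c\downarrow0$ with $p$ fixed.

Consider the target with signals $\{i,j\}$ that is wrong with probability $c$ in states $i$ and $j$ and is uniform in all other states. It has $\ell_{ij},\ell_{ji}\le\varphi$ and $\ell_{ik},\ell_{jk}\le\log2$ for $k\notin\{i,j\}$. With $G$ as the source in \eqref{eq:b}, every $B_k$ is finite, and for small $c$ we have $B_i\le\varphi/I_{ij}(G)$ and $B_j\le\varphi/I_{ji}(G)$. Lemma~\ref{lem:cost}, applied to $G$ with $\delta=1/\sqrt\varphi$, gives $W_c(G;\mathcal D)\ge-c\varphi\,(\gamma+o(1))$.

By (ii), for small $c$ some policy $(T,a)$ for $F$ has a net payoff of at least $W_c(G;\mathcal D)-c$. Thus
\begin{equation}\label{eq:risk}
 p\,\Prob_i^F(a=j)+(1-p)\,\Prob_j^F(a=i)+cp\,\E_i^FT\le c\varphi\,(\gamma+o(1)).
\end{equation}
Both error probabilities are therefore $O(c\varphi)$, and Lemma~\ref{lem:wald} with $\Gamma=\{a=i\}$ gives
\[
 I_{ij}(F)\,\E_i^FT\ge\bigl(1-O(c\varphi)\bigr)\bigl(\varphi-\log\varphi-O(1)\bigr)-\log2=(1-o(1))\,\varphi.
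\]
Substituting into \eqref{eq:risk} yields $p/I_{ij}(F)\le\gamma$. As $p\uparrow1$, this becomes $I_{ij}(F)\ge I_{ij}(G)$, and the inequality is strict because the sources are non-tied.
\end{proof}

\end{document}
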